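\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\I}{\mathcal I}
\newcommand{\Av}{\mathbf E_k}
\newcommand{\bT}{\mathbf T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\,\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{model}{Model}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Synchronization detection in general networks]{Optimal separation rates for the detection of synchronization in Hawkes networks with general connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We record $k$ neurons, chosen at random in a nonlinear Hawkes network of size $M$, during $n$ independent trials. The synapses may have any signs and shapes and may form any graph. The rates are bounded above and below, and the connectivity has bounded spectral norm, with no smallness condition. We prove that, unless the neurons are saturated, the mean total correlation of the recorded spike trains is of order $k^2w^2$ for all $2\le k\le M$, where $w^2$ is the mean square synaptic strength. In every such network, no test detects the dependence with fewer than order $1/(k^2w^2)$ trials. When the synaptic weights are sufficiently spread out, a weighted coincidence test attains this bound. If the network is unknown, the minimax number of trials becomes $1/(kw^2)$, and it is attained by an explicit permutation test.
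\end{abstract}

\maketitle

\noindent\textbf{MSC2020 subject classification:} 62G10, 62M07, 62C20, 60G55, 60K35

\section{Introduction}

An electrode array sees a tiny part of a neural circuit. The recorded cells share inputs and communicate through a large number of cells that are not recorded. Experimenters look for traces of these interactions by counting nearly simultaneous spikes and comparing the count with its value after the trials have been shuffled \cite{AGHP,ABFR}. An excess is reported as \emph{synchronization}. To interpret such a finding, or its absence, one needs to know which properties of the hidden circuit make the dependence visible.

Mathematically, one tests the independence of $k$ point processes embedded in a network of size $M$, using $n$ independent trials. Tchouanti, L\"ocherbach, Reynaud-Bouret and Tanr\'e \cite{TLRT} asked how the shape of the hidden network governs this problem. They considered two neurons in a stationary linear Hawkes network in which all kernels are equal to one exponential function divided by $M$. By computing cumulants up to order four, they proved that order $M^2$ trials suffice for the coincidence test, and their simulations indicate that this test needs that many. This leaves open what other tests can achieve, what is gained by recording more neurons, and above all what happens in a network that is heterogeneous, nonlinear and partly inhibitory.

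We answer these three questions for Hawkes networks with bounded rates whose connectivity has bounded spectral norm. Up to constants, the network acts through one number, the mean square $w^2$ of its synaptic strengths. Theorem~\ref{th:info} states that the relative entropy between the joint law of $k$ randomly chosen neurons and the product of their marginals is of order $k^2w^2$. Both bounds hold for each fixed network. Thus hidden paths and common inputs can neither amplify nor cancel the dependence created by the direct synapses by more than a constant factor, on average over the recorded set.

The statistical consequences are Theorems~\ref{th:trials} and~\ref{th:minimax}. Under the conditions stated there, the optimal number of trials is of order
\[
\frac1{k^2w^2}\quad\text{if the network is known,}\qquad\qquad\frac1{kw^2}\quad\text{if it is unknown.}
\]
Both rates are attained by permutation tests that use only pairwise coincidences. The rate $M^2$ of \cite{TLRT} corresponds to $k=2$ and $w\asymp1/M$. For weights of size $M^{-1/2}$ with random signs, the scaling of \cite{SCS}, order $M/k$ trials suffice without any knowledge of the weights.

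Theorem~\ref{th:info} is a sharp form of propagation of chaos. The mean field limit of Hawkes processes is due to Delattre, Fournier and Hoffmann \cite{DFH}. For exchangeable diffusions, Lacker \cite{L} obtained the optimal entropy bound $k^2/M^2$. The closest earlier result is that of Lacker, Yeung and Zhou \cite{LYZ}, who treat diffusions with a nonnegative interaction matrix $W$ having bounded row sums. For symmetric $W$ they bound the average entropy of $k$ particles, relative to a mean field product law. Their bound contains the term $(k/M)^2\sum W_{ij}^2$, multiplied by $1+k\max W_{ij}$, and they check its sharpness on a Gaussian example. Weights of size $M^{-1/2}$ have absolute row sums of order $\sqrt M$ and lie outside that theory. In this scaling, Arnese and Hu \cite{AH} and Touboul \cite{To} prove rates of convergence for diffusions with independent random weights. We need no sign condition, no bound on row sums and no randomness of the weights, and our lower bound holds in every unsaturated network.

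On the statistical side, inference on a partially observed Erd\H os--R\'enyi Hawkes network with weights $1/M$ is studied in \cite{LXZ}, and the recovery of sparse Hawkes networks in \cite{MS,LBBHD}. Wakhloo and Mizera \cite{WM} relate correlations to connectivity in nonlinear spiking networks by a diagrammatic expansion. Our quadratic statistic is a point process analogue of the one of Cai and Ma \cite{CM} for Gaussian covariance matrices, where the same loss of a factor $k$ occurs. The new difficulty here is the influence of the $M-k$ hidden neurons.

The main tool is Proposition~\ref{prop:key}. It distributes the variance of any functional of the network among the neurons, in such a way that a group of neurons never explains more than the sum of its shares. For independent variables this is a classical consequence of the Hoeffding decomposition \cite{ES}, and for spin systems it is related to spectral independence \cite{ALO}. We prove it by solving a Volterra equation for the integrand of the martingale representation.

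Section~\ref{sec:main} states the results and Section~\ref{sec:ex} applies them to examples. Section~\ref{sec:sketch} proves the variance inequality and outlines the other arguments, whose details are in the appendix.

\section{Main results}\label{sec:main}

\subsection{Presentation of the problem}

Let $N=(N^1,\dots,N^M)$ be the spike trains of the network on $[0,T]$. For $S\subset\{1,\dots,M\}$, let $P_S$ be the law of $N^S=(N^i)_{i\in S}$, and write $P_i=P_{\{i\}}$. We observe $n$ independent copies of $N^S$ and test
\[
(H_0):\ P_S=\bigotimes_{i\in S}P_i\qquad\text{versus}\qquad(H_1):\ P_S\ne\bigotimes_{i\in S}P_i .
\]
The distance to $(H_0)$ is measured by the \emph{total correlation}
\[
\I(S)=\KL\Big(P_S\,\Big\|\,\bigotimes_{i\in S}P_i\Big),
\]
where $\KL$ is the relative entropy. We write $\mathbf P_k$ and $\Av$ for probability and expectation when $S$ is uniform among the sets of size $k$, with $2\le k\le M$. The same set is recorded in all trials, and its labels are known. A given pair of neurons lies in $S$ with probability $\pi_k=k(k-1)/(M(M-1))$. The symbols $\E$ and $\V$ denote expectation and variance with respect to the spikes.

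\subsection{The permutation tests}

Cut $[0,T]$ into $m$ consecutive bins $I_1,\dots,I_m$ of length $\delta=T/m$. Let $Y_r^i\in\R^m$ be the vector of spike counts of neuron $i$ in trial $r$. We group the trials in pairs, and for $l\le n'=\lfloor n/2\rfloor$ we put
\[
Z_l^i=Y^i_{2l-1}-Y^i_{2l},\qquad \Xi_l=\big(Z_l^i(Z_l^j)^\top\big)_{i<j\in S}.
\]
We regard $\Xi_l$ as a Euclidean vector. Its entries are within-trial coincidence counts minus across-trial coincidence counts. Its mean is $\Delta_S=(2\Cov(Y_1^i,Y_1^j))_{i<j\in S}$, which is twice the shuffle-corrected joint peristimulus time histogram of \cite{AGHP}. For a deterministic vector $a$, define
\[
\bT_a=\sum_l\langle a,\Xi_l\rangle,\qquad \bT_\ast=\sum_{l<l'}\langle\Xi_l,\Xi_{l'}\rangle .
\]
Exchanging trials $2l-1$ and $2l$ for neuron $i$ alone changes the sign of $Z_l^i$. For either statistic $\bT$, let $\bT^\epsilon$ be its value on $(\epsilon_l^iZ_l^i)$, where the $\epsilon_l^i$ are independent uniform signs. The permutation test rejects $(H_0)$ when $\mathbb P_\epsilon(\bT^\epsilon\ge\bT)\le\alpha$. Under $(H_0)$ the law of the data is invariant under this group of exchanges, so the level is at most $\alpha$ whatever the marginals. To control the Type II error we use the two moments method of Kim et al.\ \cite{KBW}, as in \cite{TLRT}.

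\begin{lemma}\label{lem:crit}
If $\E\bT>0$, the Type II error of the permutation test is at most
\[
\frac{4}{(\E\bT)^2}\Big(\V[\bT]+\frac1\alpha\E\big[(\bT^\epsilon)^2\big]\Big).
\]
\end{lemma}

\subsection{Hawkes model with general connectivity}

Fix $0<\lambda_-\le\lambda_+$ and $\kappa>0$. We write $N^i_{<t}$ for the restriction of $N^i$ to $[0,t)$.

\begin{model}\label{mod}
For $t\in[0,T]$, the intensity of neuron $i$ is
\[
\lambda_t^i=\Phi_i(t,N^i_{<t},U_t^i),\qquad U_t^i=\sum_{j=1}^M\int h_{ij}(t,s)\dd N_s^j .
\]
\begin{itemize}
\item The functions $\Phi_i(t,x,u)$ are measurable and take values in $[\lambda_-,\lambda_+]$. They are $C^2$ in $u$, with $|\partial_u\Phi_i|\le\kappa$ and $|\partial_u^2\Phi_i|\le\kappa$.
\item The kernels $h_{ij}$ are real and measurable, and vanish if $i=j$ or $s\ge t$. The matrix $h(t,s)=(h_{ij}(t,s))_{i,j}$ has spectral norm $\|h(t,s)\|_\op\le\kappa$ for all $s,t$.
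\end{itemize}
\end{model}

The constant $\kappa$ may be large. The dependence of $\Phi_i$ on $t$ and $N^i_{<t}$ is arbitrary, which allows stimuli, bursting and relative refractoriness. Define
\[
w_{ij}=\|h_{ij}\|_{L^2([0,T]^2)},\qquad \|h\|^2=\sum_{i\ne j}w_{ij}^2,\qquad w^2=\frac{\|h\|^2}{M(M-1)},
\]
and put $\sigma_i^2(t)=\sum_j\int h_{ij}(t,s)^2\dd s$ and $\sigma^2(t)=\sum_i\sigma_i^2(t)$.

A saturated neuron ignores its synapses, so a lower bound on the dependence needs a further condition. We call the network \emph{responsive} if, for a positive non-increasing function $\gamma$ and a constant $R>0$,
\begin{equation}\label{eq:R}
\partial_u\Phi_i(t,x,u)\ge\gamma(|u|)\quad\text{for all }i,t,x,u,\qquad\quad \sum_i\sigma_i^2(t)(\E U_t^i)^2\le R^2\sigma^2(t)\quad\text{for all }t.
\end{equation}
The first condition holds for the usual sigmoids. The second holds if the mean inputs are bounded. It also holds if $\max_i\sigma_i^2(t)\le K\sigma^2(t)/M$ for a constant $K$, because $\sum_i(\E U_t^i)^2\le(\kappa\lambda_+T)^2M$.

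Throughout, $c$ and $C$ are positive constants that depend only on $T,\lambda_\pm,\kappa$, on $\gamma,R$ when \eqref{eq:R} is assumed, and on $\delta$ when bins are used. They do not depend on $M$, $k$, $n$ or on the particular network.

\begin{theorem}\label{th:info}
In Model~\ref{mod} there are numbers $\Gamma_{ij}\ge0$ such that, for every set $S$ and every neuron $i$,
\begin{equation}\label{eq:dom}
\I(S)\le\sum_{j\ne j'\in S}\Gamma_{jj'},\qquad \sum_j\Gamma_{ij}\le C\sum_jw_{ij}^2 .
\end{equation}
In particular $\Av\I(S)\le Ck^2w^2$. If the network is responsive, then for all $2\le k\le M$,
\begin{equation}\label{eq:law}
c\,k^2w^2\le\Av\I(S)\le C\,k^2w^2 .
\end{equation}
\end{theorem}

The total correlation takes into account interactions of all orders between entire spike trains. Comparing \eqref{eq:law} with the case $k=2$ shows that it is nevertheless comparable, on average, to the sum of the pairwise mutual informations. The upper bound does not require uniform sampling: by \eqref{eq:dom}, if each pair is recorded with probability at most $p$, the mean total correlation is at most $Cp\|h\|^2$.

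\subsection{The optimal number of trials}

Assume $w>0$. Let $\Pi$ be the orthogonal projection of $L^2([0,T]^2)$ onto the functions that are constant on each product of two bins. We say that $\delta$ \emph{resolves} the network if
\begin{equation}\label{eq:res}
\delta\le\eta_0\qquad\text{and}\qquad\|h-\Pi h\|\le\eta_0\|h\|,
\end{equation}
where $\eta_0=\eta_0(T,\lambda_\pm,\kappa,\gamma,R)>0$ is fixed in Appendix~\ref{app:trials}. If the normalized nonzero kernels $h_{ij}/w_{ij}$ belong to a fixed compact subset of $L^2$, all small $\delta$ have this property, uniformly in $M$ and in the weights.

To measure how evenly the weights are spread, put $w_i^2=\frac1{2(M-1)}\sum_j(w_{ij}^2+w_{ji}^2)$ and
\[
\rho_1=\frac1M\sum_i\frac{w_i^4}{w^4},\qquad \rho_2=\frac1{M(M-1)}\sum_{i\ne j}\frac{w_{ij}^4}{w^4},\qquad \varepsilon_k=\frac{\rho_1}k+\frac{\rho_2}{k^2}.
\]
Jensen's inequality gives $1\le\rho_1\le\rho_2$.

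\begin{theorem}\label{th:trials}
Let $\alpha,\beta\in(0,1)$ and consider any network of Model~\ref{mod}.
\begin{enumerate}
\item[(i)] For each $S$, let $\psi_S$ be any test whose rejection probability is at most $\alpha$ when the trials have law $\bigotimes_{i\in S}P_i$. Then its power satisfies $\Av\E\psi_S\le\alpha+Ckw\sqrt n$.
\item[(ii)] Suppose that the network is responsive and resolved by $\delta$, and that $n\ge4$. With $\mathbf P_k$-probability at least $(1+C\varepsilon_k)^{-1}$, the set $S$ has both of the following properties.
\begin{itemize}
\item The test based on $\bT_a$ with $a=\Delta_S$ has Type II error at most $\beta$ if $n\ge C/(\alpha\beta k^2w^2)$.
\item The test based on $\bT_\ast$ has Type II error at most $\beta$ if $n\ge C/(\alpha\beta kw^2)$.
\end{itemize}
\end{enumerate}
\end{theorem}

Part (i) holds even for a statistician who knows all the $\Phi_i$ and $h_{ij}$, and the first test of (ii) matches it. The second test uses nothing but the bin width and requires $k$ times more trials. The next theorem shows that this factor is unavoidable.

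\begin{theorem}\label{th:minimax}
Let $\alpha+\beta<1$ and $m\ge3$. Let $\Phi=\Phi(u)$ satisfy the bounds of Model~\ref{mod} and $\Phi'(u)\ge\gamma(|u|)$. There are $c>0$ and $M_0$, depending also on $\alpha,\beta$, with the following property. Suppose that
\[
M\ge M_0,\qquad 2\le k\le M,\qquad 0<w_0\le\frac c{\sqrt M},\qquad n\le\frac c{kw_0^2}.
\]
For any family $(\psi_S)$ of tests of level $\alpha$ for $(H_0)$, there is a responsive network with $\Phi_i=\Phi$, $\Pi h=h$, $\rho_2\le13$ and $w_0\le w\le2w_0$, under which $\Av\E[1-\psi_S]>\beta$.
\end{theorem}

In Model~\ref{mod} one always has $w^2\le\kappa^2T^2/(M-1)$, so the theorem covers all possible orders of magnitude of $w$. For the networks that it produces, $\varepsilon_k\le26/k$. Hence, when $\delta\le\eta_0$ and $k$ exceeds a constant, the minimax number of trials over these networks is of order $1/(kw_0^2)$, and $\bT_\ast$ attains it.

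\begin{remark}
The trial length is fixed, and we do not optimize the dependence on $T$, $\delta$, $\alpha$ or $\beta$. The rates are bounded and each trial starts with an empty history, so the stationary linear model of \cite{TLRT} is not literally a case of Model~\ref{mod}. Discarding data cannot increase $\I(S)$. Therefore \eqref{eq:dom} and Theorem~\ref{th:trials}(i) remain true when the recording begins after a warm-up period in $[0,T]$.
\end{remark}

\section{Examples}\label{sec:ex}

Take a common sigmoid $\Phi$ and $h_{ij}(t,s)=W_{ij}g(t-s)\ind_{s<t}$, with $g$ bounded and not a.e.\ zero on $[0,T]$. In each line of the following table, $\|W\|_\op$ is bounded and the rows of $W$ have comparable Euclidean norms, so the network is responsive. In the last line this holds with probability tending to one, and the theorems then apply to the realized matrix.

\begin{center}
\renewcommand{\arraystretch}{1.3}
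\begin{tabular}{l|c|c|c|c}
Off-diagonal weights & $w^2$ & $\varepsilon_k$ & trials for $\bT_a$ & trials for $\bT_\ast$\\\hline
all equal to $1/M$ & $1/M^2$ & $1/k$ & $M^2/k^2$ & $M^2/k$\\
$\pm1/d$ on a $d$-regular graph & $1/(dM)$ & $1/k+M/(dk^2)$ & $dM/k^2$ & $dM/k$\\
independent $\mathcal N(0,J^2/M)$, any fixed $J>0$ & $1/M$ & $1/k$ & $M/k^2$ & $M/k$
\end{tabular}
\end{center}

All entries are orders of magnitude. In \cite{TLRT}, a pair of neurons that shows no synchronization over $n$ trials is interpreted as compatible with a homogeneous network of size $\sqrt n$ or more. The table shows how strongly this conclusion depends on the synaptic scaling. With weights of size $M^{-1/2}$, the test $\bT_\ast$ detects networks of size up to order $nk$.

A condition on $\varepsilon_k$ cannot be avoided in Theorem~\ref{th:trials}(ii). If the graph is a union of disjoint cliques of size $d+1$ and $dk^2\ll M$, then with high probability the recorded neurons lie in different cliques and are exactly independent.

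The bound on the spectral norm cannot be dropped either. In the network \eqref{eq:prior} below, take $\tau=M^{-1/2}$ and all $\theta_{ij}=1$. Then $w^2\asymp1/M$, but half of the neurons receive the same input, which converges in law to a nondegenerate Gaussian variable. Their pairwise mutual information stays bounded away from zero. This is the common noise phenomenon of \cite{ELL}.

\section{Sketch of proofs and variance inequality}\label{sec:sketch}

\subsection{Sharing the variance among the neurons}

For a configuration of spikes $\omega$ and $z=(j,s)$, let $\omega\cup z$ be obtained by adding a spike of neuron $j$ at time $s$. Put $D_zG(\omega)=G(\omega\cup z)-G(\omega)$. We say that $G$ has polynomial growth if $|G|$ is bounded by a polynomial in the number of spikes.

\begin{prop}\label{prop:key}
Let $N$ have intensities $\lambda_t^i\in[\lambda_-,\lambda_+]$ that are measurable functions of $(t,N_{<t})$. Suppose that the matrices $A(t,s)=(D_{j,s}\lambda_t^i)_{i,j}$ satisfy $\|A(t,s)\|_\op\le\kappa'$ for all $s<t$ and all configurations. The following statements hold with $C=C(T,\lambda_\pm,\kappa')$.
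\begin{enumerate}
\item[(a)] For every $F\in L^2$ there are numbers $q_j\ge0$ such that
\[
\sum_jq_j\le C\,\V[F],\qquad \V\big[\E[F\mid N^S]\big]\le\sum_{j\in S}q_j\quad\text{for every }S.
\]
\item[(b)] For bounded deterministic functions $g_j$,
\[
C^{-1}\sum_j\|g_j\|_{L^2}^2\le\V\Big[\sum_j\int g_j\dd N^j\Big]\le C\sum_j\|g_j\|_{L^2}^2 .
\]
\item[(c)] If $G$ has polynomial growth, then $\V[G]\le C\sum_j\int_0^T\E(D_{j,s}G)^2\dd s$.
\end{enumerate}
\end{prop}

Model~\ref{mod} satisfies the hypothesis. Indeed, for $i\ne j$, Taylor's formula gives $A_{ij}=(\partial_u\Phi_i)h_{ij}+r_{ij}$, where the derivative is evaluated at $(t,N^i_{<t},U^i_t)$ and $|r_{ij}|\le\kappa h_{ij}^2/2$. The row and column sums of $(h_{ij}^2)$ are at most $\kappa^2$, so Schur's test gives $\|r\|_\op\le\kappa^3/2$. Since $|A_{ii}|\le\lambda_+$, we may take $\kappa'=\kappa^2+\kappa^3/2+\lambda_+$.

Step 1 below is a Clark--Ocone formula of the type proved in \cite{FT,FPT}, and \cite{FPT} uses it to derive Poincar\'e inequalities under other assumptions. The point of the argument is that the operator $B$ of Step 3 is both local and invertible, with bounds that do not depend on $M$.

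\begin{proof}
Let $\dd\tilde N_s^j=\dd N_s^j-\lambda_s^j\dd s$, and let $\E_s$ be the conditional expectation given $N_{<s}$. Let $\mathcal H$ be the Hilbert space of predictable processes $\phi=(\phi_s^j)$ with norm
\[
\|\phi\|^2=\int_0^T[\phi]_s^2\dd s,\qquad[\phi]_s^2=\E\sum_j\lambda_s^j(\phi_s^j)^2 .
\]
By the martingale representation theorem \cite[Ch.~III]{B}, each $G\in L^2$ can be written as $\E G+\sum_j\int\phi_s^j\dd\tilde N_s^j$ for a unique $\phi=\phi(G)\in\mathcal H$. Moreover $\Cov(F,G)=\langle\phi(F),\phi(G)\rangle$.

\textbf{Step 1: Adding a spike.} With respect to independent unit Poisson processes, $N$ has density
\begin{equation}\label{eq:dens}
p=\prod_i\Big\{\prod_{t\in N^i}\lambda_t^i\Big\}\exp\int_0^T(1-\lambda_t^i)\dd t .
\end{equation}
For $z=(j,s)$ it follows that $p(\omega\cup z)=p(\omega)\lambda_s^jL_z(T)$, where $L_z$ is the exponential martingale
\[
L_z(t)=1+\sum_i\int_{(s,t]}L_z(u-)\frac{A_{ij}(u,s)}{\lambda_u^i}\dd\tilde N_u^i .
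\]
It has moments of all orders, since the number of spikes is dominated by a Poisson variable. The columns of $A$ have norm at most $\kappa'$. The isometry formula and Gronwall's lemma therefore give
\begin{equation}\label{eq:L}
\E_sL_z(t)=1,\qquad\E_sL_z(t)^2\le e^{\kappa'^2T/\lambda_-}=:C_L .
\end{equation}
Let $G$ have polynomial growth and let $\psi\in\mathcal H$ be bounded. Predictability gives $\psi^j_s(\omega\cup z)=\psi^j_s(\omega)$. The Mecke formula \cite[Thm.~4.1]{LP} for the reference Poisson process yields
\[
\langle\phi(G),\psi\rangle=\E\Big[G\sum_j\int\psi_s^j\dd\tilde N_s^j\Big]=\sum_j\int_0^T\E\Big[\lambda_s^j\psi_s^j\big\{L_z(T)(G+D_zG)-G\big\}\Big]\dd s .
\]
Hence $\phi(G)^j_s=\E_s[L_z(T)D_zG]+\E_s[(L_z(T)-1)G]$. By the isometry formula, the last term equals $(K\phi(G))_s^j$, where
\[
(K\phi)_s^j=\int_s^T\E_s\big[L_{j,s}(t)\,(A(t,s)^\top\phi_t)_j\big]\dd t .
\]

\textbf{Step 2: Inverting $I-K$.} Apply the conditional Cauchy--Schwarz inequality and \eqref{eq:L} separately for each $j$, and then sum. This gives
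\[
\E\sum_j\lambda_s^j\Big(\E_s\big[L_{j,s}(t)(A(t,s)^\top\phi_t)_j\big]\Big)^2\le\lambda_+C_L\,\E|A(t,s)^\top\phi_t|^2\le b^2[\phi]_t^2,
\]
with $b^2=C_L\kappa'^2\lambda_+/\lambda_-$. By Minkowski's inequality, $[K\phi]_s\le b\int_s^T[\phi]_t\dd t$. By induction,
\[
[K^r\phi]_s\le b^r\int_s^T\frac{(t-s)^{r-1}}{(r-1)!}[\phi]_t\dd t ,
\]
and Young's inequality gives $\|K^r\|\le(bT)^r/r!$. Thus $I-K$ is invertible on $\mathcal H$, and both $I-K$ and its inverse have norm at most $e^{bT}$.

\textbf{Step 3: Conclusion.} For $G\in L^2$ put $BG=(I-K)\phi(G)$. We have shown that
\begin{equation}\label{eq:B}
e^{-2bT}\V[G]\le\|BG\|^2\le e^{2bT}\V[G],\qquad(BG)_s^j=\E_s[L_{j,s}(T)D_{j,s}G],
\end{equation}
the identity being valid for $G$ of polynomial growth. Together with \eqref{eq:L}, this gives (c). It also gives (b), because in that case $(BG)^j_s=g_j(s)$.

If $G$ is a function of $N^S$, then $(BG)^j=0$ for $j\notin S$. This follows from \eqref{eq:B} when $G$ is bounded, and by continuity when $G\in L^2$. Given $F$, let $\psi=(I-K^*)^{-1}\phi(F)$ and $q_j=e^{2bT}\|\psi^j\|^2$, where $\psi^j$ is the $j$-th component of $\psi$. Then $\sum_jq_j\le e^{4bT}\V[F]$. For $G=\E[F\mid N^S]$,
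\[
\V[G]=\Cov(F,G)=\langle\psi,BG\rangle\le\Big(\sum_{j\in S}\|\psi^j\|^2\Big)^{1/2}\|BG\|\le\Big(\sum_{j\in S}q_j\Big)^{1/2}\V[G]^{1/2}.
\]
This proves (a).
\end{proof}

\subsection{Main steps of the proof of Theorem~\ref{th:info}}

The total correlation measures how much the other recorded neurons improve the prediction of each intensity $\lambda_t^i$. Given the past of neuron $i$, the variance of this intensity is at most of order $\sigma_i^2(t)$. A conditional version of Proposition~\ref{prop:key}(a) shares this variance among the other neurons and yields \eqref{eq:dom}. For the lower bound, the monotonicity of $\Phi_i$ forces $\lambda_t^i$ to be correlated with its input $U_t^i$. This covariance is a sum over pairs of neurons, so sampling retains a fraction $\pi_k$ of it. The effect of the neuron's own history is absorbed by an exponential weight in time. See Appendix~\ref{app:info}.

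\subsection{Main steps of the proofs of Theorems~\ref{th:trials} and~\ref{th:minimax}}

Parts (b) and (c) of Proposition~\ref{prop:key} bound the covariance matrix of $\Xi_1$ uniformly in $k$ and $M$. This replaces the computation of cumulants (Appendix~\ref{app:var}). It remains to show that $|\Delta_S|^2\ge ck^2w^2$ for a typical $S$ (Appendix~\ref{app:trials}). For Theorem~\ref{th:minimax} we average over Gaussian weights in a network with two layers and reveal the recorded neurons one at a time. Proposition~\ref{prop:key}(a) limits what the revealed neurons say about the hidden inputs (Appendix~\ref{app:minimax}).

\appendix

\section{Control of variances}\label{app:var}

\subsection{Proof of Lemma~\ref{lem:crit}}

Let $v=\E_\epsilon(\bT^\epsilon)^2$. By Markov's inequality, the test rejects whenever $\bT>0$ and $v\le\alpha\bT^2$. It can therefore accept only if $\bT\le\E\bT/2$ or $v>\alpha(\E\bT)^2/4$. Bound the first event by Chebyshev's inequality and the second by Markov's inequality. \qed

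\subsection{Separation rates of the two tests}

\begin{lemma}\label{lem:power}
In Model~\ref{mod}, let $n\ge4$ and $|S|=k$. The Type II error is at most $\beta$ for $\bT_a$ with $a=\Delta_S$ if $n|\Delta_S|^2\ge C/(\alpha\beta)$, and for $\bT_\ast$ if $n|\Delta_S|^2\ge Ck/(\alpha\beta)$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that the covariance matrix $\Sigma$ of $\Xi_1$ satisfies $\|\Sigma\|_\op\le C$. Let $X,X'\in\R^{km}$ be the centered count vectors of the first two trials. By Proposition~\ref{prop:key}(b), their covariance matrix has norm at most $C$. For any $a$ we can write
\[
\langle a,\Xi_1\rangle=X^\top QX+X'^\top QX'-2X^\top QX',
\]
where $Q$ is symmetric, has zero diagonal and has Frobenius norm at most $|a|$. By independence, the last term has variance at most $C|a|^2$. If $j\in S$ and $s\in I_r$, then $D_{j,s}(X^\top QX)=2(QX)_{(j,r)}$, and this difference vanishes for $j\notin S$. Proposition~\ref{prop:key}(c) gives $\V[X^\top QX]\le C\E|QX|^2\le C|a|^2$. The claim follows.

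\textbf{Step 2.} Each spike count is dominated by a Poisson variable of mean $\lambda_+T$, so $\E|Z_l^i|^4\le C$. Distinct monomials in the signs $\epsilon_l^i$ are orthonormal. For $a=\Delta_S$ we obtain
\[
\E\bT_a=n'|\Delta_S|^2,\qquad\V[\bT_a]+\E(\bT_a^\epsilon)^2\le Cn|\Delta_S|^2 .
\]
For the quadratic statistic, $\E\bT_\ast=\binom{n'}2|\Delta_S|^2$ and
\begin{align*}
\E(\bT_\ast^\epsilon)^2&=\sum_{l<l'}\sum_{i<j}\E\big[\langle Z_l^i,Z_{l'}^i\rangle^2\langle Z_l^j,Z_{l'}^j\rangle^2\big]\le Cn^2k^2,\\
\V[\bT_\ast]&=n'(n'-1)^2\langle\Delta_S,\Sigma\Delta_S\rangle+\tbinom{n'}2\operatorname{tr}\Sigma^2\le C(n^3|\Delta_S|^2+n^2k^2),
\end{align*}
since $\Sigma$ has dimension at most $k^2m^2$. Lemma~\ref{lem:crit} concludes the proof.
\end{proof}

\section{The total correlation}\label{app:info}

For $i\in S$, let $\lambda_t^{i,S}=\E[\lambda_t^i\mid N^S_{<t}]$, in a predictable version, and put $\hat\lambda_t^i=\lambda_t^{i,\{i\}}$. These are the intensities of neuron $i$ under $P_S$ and under $\bigotimes_{j\in S}P_j$ respectively. Let $\I_t(S)$ be the total correlation on $[0,t]$. By \eqref{eq:dens}, it is the sum over $i\in S$ of the expected time integrals of $x\log(x/y)-x+y$, evaluated at $x=\lambda^{i,S}$ and $y=\hat\lambda^i$. Taylor's formula gives
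\begin{equation}\label{eq:KL}
2\lambda_-\I_t(S)\le\sum_{i\in S}\int_0^t\E(\lambda_s^{i,S}-\hat\lambda_s^i)^2\dd s\le2\lambda_+\I_t(S).
\end{equation}

\subsection{Proof of the upper bound \eqref{eq:dom}}

Fix $i$ and $t$, and work on $[0,t)$. For a spike train $x$, let $P^x$ be the law of the other $M-1$ neurons when $N^i$ is replaced by $x$ in their intensities. The matrix $A$ of this system is a submatrix of the original one. Proposition~\ref{prop:key} therefore applies to $P^x$, uniformly in $x$ and $t$.

Let $Q^x$ be the conditional law of these neurons given $N^i_{<t}=x$. By \eqref{eq:dens}, the density $f=\mathrm dQ^x/\mathrm dP^x$ is proportional to $\prod_{s\in x}\lambda_s^i\exp(-\int_0^t\lambda_s^i\dd s)$. Hence
\[
\varrho^{-1}\le f\le\varrho,\qquad\varrho=\varrho(x)=(\lambda_+/\lambda_-)^{|x|}e^{\lambda_+T},
\]
where $|x|$ is the number of spikes. As in \cite{HS}, variances under $P^x$ and $Q^x$ then differ by a factor at most $\varrho$.

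Let $F=\Phi_i(t,x,U_t^i)$. By Proposition~\ref{prop:key}(b), $\V_{P^x}[F]\le\kappa^2\V_{P^x}[U_t^i]\le C\sigma_i^2(t)$. The variable $\tilde F=f\cdot(F-\E_{Q^x}F)$ is centered under $P^x$, and
\[
\V_{P^x}[\tilde F]\le\varrho\V_{Q^x}[F]\le C\varrho^2\sigma_i^2(t).
\]
Let $(q_j)_{j\ne i}$ be the numbers that Proposition~\ref{prop:key}(a) assigns to $\tilde F$ under $P^x$. For $S'\not\ni i$ and $G=\E_{Q^x}[F\mid N^{S'}]$,
\[
\V_{Q^x}[G]=\Cov_{Q^x}(F,G)=\Cov_{P^x}(\tilde F,G)\le\Big(\sum_{j\in S'}q_j\Big)^{1/2}\big(\varrho\V_{Q^x}[G]\big)^{1/2}.
\]
Thus the nonnegative numbers $q_{ij}(t,x)=\varrho q_j$ satisfy
\[
\V_{Q^x}\big[\E_{Q^x}[F\mid N^{S'}]\big]\le\sum_{j\in S'}q_{ij}(t,x)\quad\text{for all }S'\not\ni i,\qquad\sum_{j\ne i}q_{ij}(t,x)\le C\varrho(x)^3\sigma_i^2(t).
\]
These are finitely many linear inequalities with measurable data. Replacing $(q_{ij})_j$ by their nonnegative solution of least Euclidean norm, we may assume that it is measurable in $(t,x)$.

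Put $\Gamma_{ij}(t)=\E q_{ij}(t,N^i_{<t})$ and $\Gamma_{ii}(t)=0$. Poisson domination gives $\E\varrho(N^i_{<t})^3\le C$. Integrating over $x$, we find for $S\ni i$ that
\[
\E(\lambda_t^{i,S}-\hat\lambda_t^i)^2\le\sum_{j\in S\setminus\{i\}}\Gamma_{ij}(t),\qquad\sum_j\Gamma_{ij}(t)\le C\sigma_i^2(t).
\]
By \eqref{eq:KL}, \eqref{eq:dom} holds with $\Gamma_{ij}=(2\lambda_-)^{-1}\int_0^T\Gamma_{ij}(t)\dd t$. Averaging gives $\Av\I(S)\le C\pi_k\|h\|^2=Ck(k-1)w^2$. Integrating only up to time $t$, we also obtain
\begin{equation}\label{eq:pairs}
\sum_{i\ne j}\I_t(\{i,j\})\le C\int_0^t\sigma^2(s)\dd s .
\end{equation}

\subsection{The covariance between a neuron and its input}

Let $i\ne j$, let $f$ be a function of $N^i_{<t}$ with $|f|\le\lambda_+$, and let $g$ be bounded and supported in $[0,t)$. Then
\begin{equation}\label{eq:cov}
\Big|\Cov\Big(f,\int g\dd N^j\Big)\Big|\le C\|g\|_{L^2}\,\I_t(\{i,j\})^{1/2}.
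\end{equation}
Indeed, Cauchy--Schwarz and the bound $\int(\sqrt{\mathrm dP}-\sqrt{\mathrm dQ})^2\le\KL(P\|Q)$ give
\[
|\E_PZ-\E_QZ|^2\le2(\E_PZ^2+\E_QZ^2)\KL(P\|Q).
\]
Apply this to $Z=f\cdot(\int g\dd N^j-\E\int g\dd N^j)$, with $P$ the joint law and $Q$ the product law. Both second moments are at most $C\|g\|^2_{L^2}$ by Proposition~\ref{prop:key}(b).

\begin{lemma}\label{lem:coer}
Assume \eqref{eq:R}. There are constants $\zeta,c_0>0$ such that, for all measurable $f_t^i=f^i(t,N^i_{<t})$ with values in $[0,\lambda_+]$,
\[
\sum_i\int_0^Te^{-\zeta t}\Cov(\lambda_t^i-f_t^i,U_t^i)\dd t\ge c_0\|h\|^2 .
\]
\end{lemma}

\begin{proof}
Fix $t$. Put $u_i=\E U_t^i$, $V_i=U_t^i-u_i$ and $\lambda^{i,0}=\Phi_i(t,N^i_{<t},u_i)$. Then
\begin{equation}\label{eq:split}
\Cov(\lambda_t^i-f_t^i,U_t^i)=\E[(\lambda_t^i-\lambda^{i,0})V_i]+\Cov(\lambda^{i,0}-f_t^i,U_t^i).
\end{equation}

\textbf{Step 1.} Proposition~\ref{prop:key}(b) gives $c\sigma_i^2(t)\le\E V_i^2\le C\sigma_i^2(t)$. We have $D_{j,s}V_i^2=2h_{ij}(t,s)V_i+h_{ij}(t,s)^2$, with $|h_{ij}|\le\kappa$ and $\sigma_i^2(t)\le\kappa^2T$. Proposition~\ref{prop:key}(c) then yields $\E V_i^4=(\E V_i^2)^2+\V[V_i^2]\le C\sigma_i^2(t)$. For a large enough constant $r$ it follows that
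\[
\E[V_i^2\ind_{|V_i|\le r}]\ge\E V_i^2-r^{-2}\E V_i^4\ge c\sigma_i^2(t).
\]
By \eqref{eq:R}, $(\lambda_t^i-\lambda^{i,0})V_i\ge\gamma(|u_i|+r)V_i^2\ind_{|V_i|\le r}$. By \eqref{eq:R} again, the neurons with $|u_i|\le2R$ contribute at least three quarters of $\sigma^2(t)$. The first terms of \eqref{eq:split} therefore sum to at least $c_1\sigma^2(t)$, for a constant $c_1>0$.

\textbf{Step 2.} The variable $\lambda^{i,0}-f_t^i$ is a function of $N^i_{<t}$ bounded by $\lambda_+$. By \eqref{eq:cov}, Cauchy--Schwarz and \eqref{eq:pairs}, the second terms of \eqref{eq:split} have total absolute value at most
\[
C\sum_{i\ne j}\|h_{ij}(t,\cdot)\|_{L^2}\I_t(\{i,j\})^{1/2}\le C\sigma(t)\Big(\int_0^t\sigma^2\Big)^{1/2}\le\frac{c_1}2\sigma^2(t)+C_1\int_0^t\sigma^2 .
\]
By Fubini's theorem, $\int_0^Te^{-\zeta t}(\int_0^t\sigma^2)\dd t\le\zeta^{-1}\int_0^Te^{-\zeta t}\sigma^2(t)\dd t$. The lemma follows with $\zeta=4C_1/c_1$ and $c_0=c_1e^{-\zeta T}/4$.
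\end{proof}

\subsection{Proof of the lower bound in \eqref{eq:law}}

For $i\in S$, put $V_t^{i,S}=e^{-\zeta t}\sum_{j\in S}\int h_{ij}(t,s)\dd N_s^j$. This variable is a function of $N^S_{<t}$. For every $y>0$ we therefore have
\[
\E(\lambda_t^{i,S}-\hat\lambda_t^i)^2\ge2y\Cov(\lambda_t^i-\hat\lambda_t^i,V_t^{i,S})-y^2\V[V_t^{i,S}].
\]
Sum over $i\in S$, integrate in $t$ and average over $S$. Lemma~\ref{lem:coer} with $f^i=\hat\lambda^i$ bounds the covariance term, and Proposition~\ref{prop:key}(b) bounds the variance term. With \eqref{eq:KL} we get
\[
2\lambda_+\Av\I(S)\ge(2c_0y-Cy^2)\,\pi_k\|h\|^2 .
\]
Taking $y=c_0/C$ completes the proof of Theorem~\ref{th:info}. \qed

\section{Proof of Theorem~\ref{th:trials}}\label{app:trials}

The relative entropy of $n$ trials is $n\I(S)$. Pinsker's inequality gives $\E\psi_S\le\alpha+\sqrt{n\I(S)/2}$, so (i) follows from Jensen's inequality and Theorem~\ref{th:info}. For (ii), by Lemma~\ref{lem:power} it suffices to prove that
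\begin{equation}\label{eq:signal}
\mathbf P_k\big(|\Delta_S|^2\ge ck^2w^2\big)\ge(1+C\varepsilon_k)^{-1}.
\end{equation}

\textbf{Step 1: Covariance densities.} For $i\ne j$, the signed measure $\chi_{ij}=\E[\mathrm dN_t^i\,\mathrm dN_s^j]-\E[\mathrm dN_t^i]\E[\mathrm dN_s^j]$ does not charge the diagonal. If $g$ is bounded and supported in $\{s<t\}$, then
\[
\int g\dd\chi_{ij}=\int_0^T\Cov\Big(\lambda_t^i,\int g(t,s)\dd N_s^j\Big)\dd t .
\]
In this covariance we may replace $\lambda_t^i$ by $(\lambda_t^{i,\{i,j\}}-\hat\lambda_t^i)+\hat\lambda_t^i$. Use \eqref{eq:KL} and Proposition~\ref{prop:key}(b) for the first part, and \eqref{eq:cov} for the second. We get $|\int g\dd\chi_{ij}|\le C\|g\|_{L^2}\I(\{i,j\})^{1/2}$. Exchanging $i$ and $j$ gives the same bound on $\{s>t\}$. Hence $\chi_{ij}$ has a square integrable density, still denoted $\chi_{ij}$, and by \eqref{eq:pairs} there is a constant $C_0$ such that
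\[
\sum_{i\ne j}\|\chi_{ij}\|_{L^2}^2\le C_0^2\|h\|^2 .
\]

\textbf{Step 2: Binning.} Put $\tilde h(t,s)=e^{-\zeta t}h(t,s)$. Lemma~\ref{lem:coer} with $f=0$ states that $\sum_{i\ne j}\langle\tilde h_{ij},\chi_{ij}\rangle\ge c_0\|h\|^2$. Compare $\tilde h$ with the step function $e^{-\zeta\delta\lfloor t/\delta\rfloor}\Pi h$. By \eqref{eq:res},
\[
\|\tilde h-\Pi\tilde h\|\le\zeta\delta\|h\|+\|h-\Pi h\|\le(1+\zeta)\eta_0\|h\| .
\]
We fix $\eta_0=c_0/(2C_0(1+\zeta))$, which does not depend on $\delta$. Then $\sum\langle\tilde h_{ij},\Pi\chi_{ij}\rangle\ge c_0\|h\|^2/2$. Let
\[
x_{ij}=\|\Pi\chi_{ij}\|_{L^2}=\delta^{-1}|\Cov(Y_1^i,Y_1^j)|,\qquad b_{ij}=\min(w_{ij},x_{ij})^2,
\]
where $|\cdot|$ is the Frobenius norm. Writing $w_{ij}x_{ij}$ as the product of the minimum and the maximum, we obtain
\[
\frac{c_0}2\|h\|^2\le\sum_{i\ne j}w_{ij}x_{ij}\le\Big(\sum_{i\ne j}b_{ij}\Big)^{1/2}(1+C_0^2)^{1/2}\|h\| .
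\]
Therefore $\sum_{i\ne j}b_{ij}\ge c\|h\|^2$.

\textbf{Step 3: Sampling.} Let $X=\sum_{i\ne j\in S}b_{ij}$. Then $|\Delta_S|^2\ge2\delta^2X$ and $\Av X\ge ck^2w^2$. The events that two disjoint pairs lie in $S$ have nonpositive covariance. Three given neurons lie in $S$ with probability at most $\pi_kk/M$. Since $b_{ij}\le w_{ij}^2$, the variance of $X$ is at most
\[
\pi_k\sum_{i<j}(b_{ij}+b_{ji})^2+\pi_k\frac kM\sum_i\Big(\sum_{j\ne i}(b_{ij}+b_{ji})\Big)^2\le(2k^2\rho_2+4k^3\rho_1)w^4\le C\varepsilon_k(\Av X)^2 .
\]
Cantelli's inequality gives $\mathbf P_k(X>\Av X/2)\ge(1+C\varepsilon_k)^{-1}$, which proves \eqref{eq:signal}. \qed

\section{Proof of Theorem~\ref{th:minimax}}\label{app:minimax}

We combine the chain rule for relative entropy with a second moment bound for each term. This scheme is used for random geometric graphs in \cite{BBN,MWX}. We begin with a Gaussian estimate.

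\begin{lemma}\label{lem:gauss}
Let $\theta\mapsto g_\theta$ be a bounded $\eta$-Lipschitz map from $\R^d$ to a Hilbert space, and let $\theta,\theta'$ be independent standard Gaussian vectors. If $n\eta^2\le1/6$, then
\[
\log\E e^{n\langle g_\theta,g_{\theta'}\rangle}\le n\|\E g_\theta\|^2+8n^2\eta^2\E\|g_\theta\|^2 .
\]
\end{lemma}

\begin{proof}
For a Lipschitz function $F$ of a standard Gaussian vector, the Maurey--Pisier inequality \cite{P} gives $\E e^{F-\E F}\le\E e^{\pi^2|\nabla F|^2/8}\le\E e^{2|\nabla F|^2}$. Put $y=2n^2\eta^2$. For $F=n\langle g_\theta,g_{\theta'}\rangle$ we have $|\nabla F|^2\le n^2\eta^2(\|g_\theta\|^2+\|g_{\theta'}\|^2)$, so
\[
\log\E e^F\le n\|\E g_\theta\|^2+2\log\E e^{y\|g_\theta\|^2}.
\]
For $F=y\|g_\theta\|^2$ we have $2|\nabla F|^2\le8y\eta^2F\le F/2$. Thus $\E e^F\le e^{\E F}(\E e^F)^{1/2}$, that is, $\log\E e^F\le2\E F$. Combining the two bounds proves the lemma.
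\end{proof}

\textbf{Step 1: A random network.} Call the first $d=\lfloor M/2\rfloor$ neurons \emph{sources} and the others \emph{targets}. Put $\tau=2w_0/\delta$. For a target $i$ and a source $j$, let
\begin{equation}\label{eq:prior}
h_{ij}(t,s)=\tau\theta_{ij}\ind_{I_3}(t)\big(\ind_{I_1}(s)-\ind_{I_2}(s)\big),
\end{equation}
and let all other kernels vanish. The entries of $\Theta=(\theta_{ij})$ are independent standard Gaussian variables, common to all trials. We take the constant $c$ of the theorem so small that $4\tau\sqrt M\le\kappa$.

The norm of a standard Gaussian $d'\times d$ matrix exceeds $\sqrt{d'}+\sqrt d+y$ with probability at most $e^{-y^2/2}$ \cite[Thm.~II.13]{DS}. Hence $\|\Theta\|_\op\le4\sqrt M$ outside an event of probability at most $e^{-2M}$. By the law of large numbers, $w^2/w_0^2\to2$ and $\rho_2\to12$ in probability as $M\to\infty$, and the laws of these two ratios do not depend on $w_0$.

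The sources are independent Poisson processes of rate $\Phi(0)$. The variables $\xi_j=N^j(I_1)-N^j(I_2)$, $j\le d$, are therefore i.i.d.\ and centered, with bounded fourth moments. In particular all mean inputs vanish and \eqref{eq:R} holds. So the network has all the properties required in the theorem on an event $\mathcal G$ whose probability tends to one as $M\to\infty$, uniformly in the other parameters.

\textbf{Step 2: A null law.} Let $\mu_u$ be the Poisson law with rate $\Phi(u)$ on $I_3$ and rate $\Phi(0)$ elsewhere. Given $\Theta$ and the sources, the targets are independent with laws $\mu_{\tau\langle\theta_i,\xi\rangle}$, where $\theta_i$ is row $i$ of $\Theta$. Let $\nu$ be the average of $\mu_{\tau\langle\theta,\xi\rangle}$ over $\xi$ and a standard Gaussian vector $\theta$, and put $f(x,u)=(\mathrm d\mu_u/\mathrm d\nu)(x)$. Since
\[
\frac{\mathrm d\mu_u}{\mathrm d\mu_0}(x)=\Big(\frac{\Phi(u)}{\Phi(0)}\Big)^{x(I_3)}e^{-\delta(\Phi(u)-\Phi(0))},
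\]
the functions $f$, $|\partial_uf|$ and $|\partial_u^2f|$ are bounded by $\Lambda(x)=C^{1+x(I_3)}$, uniformly in $u$. Poisson domination gives $\int\Lambda^2\dd\nu\le C$.

Let $\bar P_S$ be the law of the $n$ recorded trials, averaged over $\Theta$. Let $Q_S$ be the law under which all recorded spike trains in all trials are independent, with law $\mu_0$ for sources and $\nu$ for targets. It satisfies $(H_0)$. We claim that, if $n\tau^2$ is below a small constant,
\begin{equation}\label{eq:mix}
\Av\KL(\bar P_S\|Q_S)\le C\big(nk\tau^2+(nk\tau^2)^2\big).
\end{equation}

\textbf{Step 3: The chain rule.} Reveal first the recorded sources, which have the same law under $\bar P_S$ and $Q_S$, and then the recorded targets one by one. Consider the term of target $i$. By convexity, it can only increase if we condition on all trials of all neurons in $S'=S\setminus\{i\}$ and on the matrix $\Theta^{-i}$ obtained by deleting row $i$.

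Fix $\Theta^{-i}$. The law $P'$ of one trial of $N^{S'}$ does not depend on $\theta_i$, because $i$ has no outgoing synapse. Given $\theta_i=\theta$, one trial of $(N^i,N^{S'})$ has density $1+g_\theta$ with respect to $\nu\otimes P'$, where
\[
g_\theta(x,N^{S'})=\E\big[f(x,\tau\langle\theta,\xi\rangle)\mid N^{S'}\big]-1 .
\]
Here $\E$ concerns the spikes only, and we write $\E_\theta$ for averages over $\theta$. Norms of $g_\theta$ are taken in $L^2(\nu\otimes P')$. Since $\KL(P\|Q)\le\log\int(\mathrm dP/\mathrm dQ)^2\dd Q$, the term of target $i$ is at most the mean over $\Theta^{-i}$ of
\begin{equation}\label{eq:term}
\log\E_{\theta,\theta'}(1+\langle g_\theta,g_{\theta'}\rangle)^n\le\log\E_{\theta,\theta'}e^{n\langle g_\theta,g_{\theta'}\rangle}\le n\|\E_\theta g_\theta\|^2+Cn^2\tau^2\E_\theta\|g_\theta\|^2 .
\end{equation}
The last inequality is Lemma~\ref{lem:gauss}. It applies because $\|g_\theta\|\le C$ and
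\[
\|g_\theta-g_{\theta'}\|^2\le C\tau^2\E\langle\theta-\theta',\xi\rangle^2\le C\tau^2|\theta-\theta'|^2 .
\]

\textbf{Step 4: The first term of \eqref{eq:term}.} We have $\E_\theta f(x,\tau\langle\theta,\xi\rangle)=\bar f(x,\tau^2|\xi|^2)$, where $\bar f(x,v)$ is the mean of $f(x,\cdot)$ under $\mathcal N(0,v)$. The heat equation gives $|\partial_v\bar f|\le\Lambda(x)/2$. By the definition of $\nu$, $\E\bar f(x,\tau^2|\xi|^2)=1$. Conditioning reduces variance, so
\[
\|\E_\theta g_\theta\|^2\le\int\V\big[\bar f(x,\tau^2|\xi|^2)\big]\nu(\mathrm dx)\le C\tau^4M\le C\tau^2 .
\]

\textbf{Step 5: The second term of \eqref{eq:term}.} Put $F=f(x,\tau\langle\theta,\xi\rangle)$. Then
\[
\|g_\theta\|^2=\int\Big\{(\E F-1)^2+\V\big[\E[F\mid N^{S'}]\big]\Big\}\nu(\mathrm dx).
\]
As a function of $\theta$, $\E F-1$ is centered and $C\tau\Lambda(x)$-Lipschitz. The Gaussian Poincar\'e inequality gives $\E_\theta(\E F-1)^2\le C\tau^2\Lambda(x)^2$.

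Next, $\V[F]\le C\tau^2|\theta|^2\Lambda(x)^2$. Given $i\in S$, the set $S'$ is uniform of size $k-1$ among the other $M-1$ neurons. If $\|\Theta^{-i}\|_\op\le4\sqrt M$, Proposition~\ref{prop:key}(a) applies to the network without neuron $i$. It shows that the average of $\V[\E[F\mid N^{S'}]]$ over $S'$ is at most $C(k/M)\V[F]$. The complementary event is independent of $\theta$ and has probability at most $e^{-2M}$. On that event we use the trivial bound $\V[F]$. Since $\E_\theta|\theta|^2\le M$, the mean of $\|g_\theta\|^2$ over $\theta$, $\Theta^{-i}$ and $S'$ is at most
\[
C\tau^2+C\Big(\frac kM+e^{-2M}\Big)\tau^2M\le Ck\tau^2 .
\]
Thus \eqref{eq:term} has mean at most $C(n\tau^2+n^2k\tau^4)$ given $i\in S$. Each target is recorded with probability $k/M$, and summing over the targets proves \eqref{eq:mix}.

\textbf{Step 6: Conclusion.} Suppose that $\Av\E\psi_S\ge1-\beta$ for every $\Theta\in\mathcal G$. The hypothesis on $n$ gives $nk\tau^2\le4c/\delta^2$. If $c$ is small, Pinsker's inequality and \eqref{eq:mix} then yield
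\[
(1-\beta)\,\mathbb P(\mathcal G)\le\Av\int\psi_S\dd\bar P_S\le\alpha+C\sqrt c .
\]
Since $\alpha+\beta<1$, this is impossible when $c$ is small enough and $M\ge M_0$. \qed

\end{document}
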